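\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\erf}{erf}
\newcommand{\e}{\epsilon}

\begin{document}

\title{Exact dynamic response of isolated Aharonov-Bohm rings throughout the orthogonal-unitary crossover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the average complex conductance of isolated mesoscopic rings, at fixed electron number and zero temperature, while a flux $\Phi$ progressively breaks time reversal symmetry. The result is exact within the random matrix description of non-interacting electrons, for any ratio of the frequency and of the symmetry breaking energy to the level spacing. It includes the correlations between the current matrix elements and the spectrum, which change the answer qualitatively. At small flux the low frequency conductance varies as $\omega|\Phi|$, instead of the $\omega/|\Phi|$ obtained with constant matrix elements. The magnetoconductance is not monotonic: the conductance falls far below its unitary value and then rises again. At every frequency, the low field magnetoconductance is fixed by the zero field absorption spectrum through a differential relation with no adjustable parameter. The same calculation gives the electric absorption, whose flux dependence is distinctly different.
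\end{abstract}

\maketitle

A phase coherent ring with no leads attached has a discrete spectrum and a fixed number of electrons. It carries a persistent current when it encloses a flux $\Phi$ \cite{BIL}, and its conductance can be defined as the response to a small ac flux added to $\Phi$ \cite{TB}. Reulet, Ramin, Bouchiat and Mailly \cite{RRBM} measured this complex conductance $G$ by coupling $10^5$ GaAs rings to a superconducting resonator, with $\hbar\omega$ about half the mean level spacing $\Delta$. They found $\Phi_0/2$ periodic oscillations much larger than those of connected rings, with a diamagnetic reactive part and a dissipative part that apparently decreases with field. Later experiments separated the magnetic response from the electric one \cite{Deblock}. In each period the flux drives the rings from the orthogonal to the unitary symmetry class and back, so the shape of the signal is a property of this crossover.

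Several limits of the problem are understood. Diagrammatic theory gives the weak localisation oscillations \cite{AAS} and their canonical corrections \cite{KRBG,Treiber}, as an expansion which requires $\hbar\omega$ or the level width to exceed $\Delta$. Supersymmetry reaches the discrete spectrum, but at fixed chemical potential \cite{Efetov}. At fixed electron number three-level correlations enter. Extending work of Shklovskii \cite{Shk}, Blanter and Mirlin \cite{BM} obtained the canonical electric response at the two ends of the crossover. For the conductance in between, Kamenev et al.\ \cite{KRBG} replaced the squared matrix elements of the current by a constant (see also \cite{RB}). However, eigenvectors and eigenvalues are not independent in the crossover. Exact statistics are available for one eigenvector \cite{SI}, whereas the overlaps of two eigenvectors were obtained near the unitary end, from a surmise and from perturbation theory \cite{Adam}. To our knowledge the canonical response has not been calculated through the crossover.

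We give this calculation here, for non-interacting electrons with sharp levels. We assume that $\Delta$ and $\hbar\omega$ are small compared with the Thouless energy $E_c$, and that $\Phi$, counted from the nearest multiple of $\Phi_0/2$, is small compared with $\Phi_0$. The ring is then described by the Pandey-Mehta ensemble \cite{PM,DM}, which is our starting point. Its Hamiltonian is an $n\times n$ Hermitian matrix, with $n$ even and $n\to\infty$, distributed with the weight
\begin{equation}
e^{-\Tr H^2/4n}\,Y(H),\qquad Y=e^{-\Tr B^2/t},\qquad B=\tfrac12(H-H^T).
\label{model}
\end{equation}
The mean spacing at the band centre is $\pi$, so the energy unit is $\Delta/\pi$. The antisymmetric part $B$ has elements of variance $t/4$. It equals $-\Phi\hat I$, where $\hat I$ is the current operator: the matrix which breaks the symmetry also induces the transitions. In terms of the Drude conductance per spin, $G_0=\pi\hbar\overline{|\hat I_{ab}|^2}/\Delta^2$, the two parameters of the problem are
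\begin{equation}
r=\frac{\pi\hbar\omega}{\Delta},\qquad t=\frac{4\pi G_0\Phi^2}{\hbar}.
\end{equation}
Both are arbitrary since $E_c\gg\Delta$. Spin degeneracy only doubles $G$.

Let $\e_i$ and $u_i$ be the ordered levels and their eigenvectors, and let $\e_{ji}=\e_j-\e_i$. In the ground state of $N$ electrons, with a time dependence $e^{-i\omega\tau}$, the Kubo formula reads
\[
i\omega G=\frac{\partial I_{per}}{\partial\Phi}+\sum_{i\le N<j}\frac{2|\hat I_{ij}|^2(\hbar\omega)^2}{\e_{ji}[\e_{ji}^2-(\hbar\omega+i0)^2]} .
\]
In an array, $N$ is spread over many values, and each pair $i<j$ contributes for $j-i$ of them. Averaging over $N$ and over disorder therefore gives
\begin{gather}
G=\frac1{i\omega}\frac{\partial I_{per}}{\partial\Phi}+G_0\,\frac{2r}{i\pi}\int_0^\infty\frac{\sigma(r',t)\,dr'}{r'^2-(r+i0)^2},
\label{kubo}\\
\sigma(r,t)=\frac{\Re e\,G}{G_0}=\frac{\pi^3}{r}\;\overline{\sum_{i<j}(j-i)\,\frac{4|B_{ij}|^2}{t}\,\delta(x-\e_i)\,\delta(y-\e_j)},\qquad y-x=r,
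\label{sigma}
\end{gather}
with $B_{ij}=u_i^\dagger Bu_j$. The average persistent current $I_{per}$ is known and is recalled below, so the problem is to find $\sigma$.

We first average over the eigenvectors at fixed spectrum, an operation denoted by $[\,\cdot\,]$. Let $Z(\e_1,\dots,\e_n)$ be the Haar average of $Y$ over the eigenvectors, and let $p_{ij}=[\,|u_i^Tu_j|^2\,]$ be the overlap of one state with the time reverse of another. Add $\zeta u_iu_j^\dagger+\bar\zeta u_ju_i^\dagger$ to $H$, with $i\ne j$. Differentiating the Gaussian $Y$ at $\zeta=0$ gives
\[
\partial_\zeta\partial_{\bar\zeta}Y=\left(\frac{4|B_{ij}|^2}{t^2}-\frac{1-|u_i^Tu_j|^2}{t}\right)Y .
\]
After the Haar average, the perturbation acts only through the shifts $\pm|\zeta|^2/\e_{ji}$ of $\e_j$ and $\e_i$. Hence, with $\partial_k=\partial/\partial\e_k$,
\begin{equation}
\frac4t\,[\,|B_{ij}|^2\,]=1-p_{ij}+t\,\frac{(\partial_j-\partial_i)\ln Z}{\e_j-\e_i}.
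\label{Bij}
\end{equation}
Pandey and Mehta \cite{PM} showed that $Z\propto\Psi/\mathcal V$, where $\mathcal V=\prod_{k<l}(\e_l-\e_k)$ and
\[
\Psi=\Pf f(\e_l-\e_k),\qquad f(\e)=\tfrac12\erf(\e/\sqrt{2t}).
\]

The overlaps follow from an identity, valid for complex $x$ and $y$:
\begin{equation}
\Big(1-t\sum_{i,j}\frac{p_{ij}}{(x-\e_i)(y-\e_j)}\Big)\Psi
=\prod_{k=1}^n\Big\{1-\frac{t}{y-\e_k}\Big(\partial_k+\frac1{x-\e_k}\Big)\Big\}\Psi .
\label{gen}
\end{equation}
It is an analogue, for the pair $H,H^T$, of Morozov's formula for the Itzykson-Zuber integral \cite{Morozov}. Its product form was suggested by the overlaps of non-Hermitian matrices \cite{CM}.

To prove it, write $Y=e^{-\Tr H^2/2t}Y_0$ with $Y_0=\prod_{a,b}e^{H_{ab}^2/2t}$, and let $\nabla$ be the matrix with entries $\nabla_{ab}=\partial/\partial H_{ba}$. Each term of $\det(y-t\nabla)$ contains any given derivative at most once. Commuting this operator through $Y_0$ thus replaces $y$ by the matrix $y-H^T$, which is not differentiated further. Next, with $R=(x-H)^{-1}$,
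\[
\nabla_{ab}\det R=R_{ab}\det R,\qquad \nabla_{ab}\nabla_{cd}\det R=(R_{ab}R_{cd}+R_{ad}R_{cb})\det R .
\]
The last expression is symmetric in $b$ and $d$, so all minors of $\nabla$ of order two or more annihilate $\det R$ (a case of Cayley's identity). Consequently
\begin{equation}
\det(y-t\nabla)\,(Y_0\det R)=Y_0\det R\,\det(y-H)\,\big\{1-t\Tr R\,(y-H^T)^{-1}\big\}.
\label{cayley}
\end{equation}
The operator on the left commutes with the Haar average. By Harish-Chandra's theorem \cite{HC}, it acts on unitarily invariant functions as $\mathcal V^{-1}\prod_k(y-t\partial_k)\,\mathcal V$. The Haar average of $Y_0$ is $Z\prod_ke^{\e_k^2/2t}$. Averaging (\ref{cayley}) and moving the factors $e^{\e_k^2/2t}/(x-\e_k)$ to the left of the derivatives gives (\ref{gen}).

From now on the levels are not ordered, and $\e_1=x<\e_2=y$. The residue of (\ref{gen}) at these two points is
\begin{equation}
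p_{12}\Psi=\frac tr\Big(\frac1r-\partial_2\Big)\prod_{k\ge3}\Big\{1-\frac{t}{y-\e_k}\Big(\partial_k+\frac1{x-\e_k}\Big)\Big\}\Psi ,
\label{p12}
\end{equation}
where all derivatives act on $\Psi$ only. Equations (\ref{Bij}) and (\ref{p12}) eliminate the eigenvectors at any finite $n$.

We next average over the spectrum. Its density is proportional to $A\Psi$, where $A=\det\varphi_m(\e_k)$, with $\varphi_m=\e^mw(\e)$, $0\le m<n$ and $w=e^{-\e^2/4n}$. We need the usual Pfaffian formula for level correlations in a form where $A$ and $\Psi$ have different arguments:
\begin{equation}
\frac{n!}{(n-k)!}\,\frac{\int A(a_1,..,a_k,\e_{k+1},..)\,\Psi(x_1,..,x_k,\e_{k+1},..)\,d\e_{k+1}\cdots d\e_n}{\int A\Psi\,d\e_1\cdots d\e_n}
=\pi^{-k}\,\langle\eta(a_1)\psi(x_1)\cdots\eta(a_k)\psi(x_k)\rangle .
\label{wick}
\end{equation}
Here $\eta$ and $\psi$ are Gaussian anticommuting fields, so the bracket is given by Wick's theorem.

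Indeed, de Bruijn's formula \cite{dB} states that $\int A\Psi=n!\Pf Q$, with $Q_{lm}=\iint\varphi_l(u)f(v-u)\varphi_m(v)\,du\,dv$. Replacing $\varphi_m(\e)$ by $\varphi_m(\e)+\sum_s\lambda_s\varphi_m(a_s)\delta(\e-x_s)$ and taking the coefficient of $\lambda_1\cdots\lambda_k$ generates the left side of (\ref{wick}). Now write $\Pf Q$ as a Gaussian integral over Grassmann variables $\chi_m$. The same replacement inserts $\exp\{\sum_s\lambda_s\eta(a_s)\psi(x_s)/\pi\}$, with
\[
\eta=\sqrt\pi\sum_m\varphi_m\chi_m,\qquad \psi(x)=\int f(v-x)\eta(v)\,dv+\tilde\psi(x).
\]
The independent field $\tilde\psi$, with $\langle\tilde\psi(x)\tilde\psi(x')\rangle=-\pi f(x'-x)$, produces the terms quadratic in $\lambda$ in the exponent. This proves (\ref{wick}).

The contractions of these fields are the three kernels of Ref.~\cite{PM}. For $n\to\infty$ they become $\langle\eta(a)\psi(b)\rangle=S(b-a)$, $\langle\eta(a)\eta(b)\rangle=D(b-a)$ and $\langle\psi(a)\psi(b)\rangle=-J(b-a)$, where
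\begin{equation}
S(r)=\frac{\sin r}r,\qquad D(r)=\int_0^1k\,e^{tk^2/2}\sin kr\,dk,\qquad J(r)=\int_1^\infty e^{-tk^2/2}\,\frac{\sin kr}{k}\,dk .
\label{kernels}
\end{equation}
The finite $n$ kernels are built from Hermite functions. They converge with their derivatives and grow at most exponentially, uniformly in $n$, so the limit commutes with the Gaussian integrals below.

Two of the three terms in (\ref{Bij}) can be averaged at once. The factor $j-i$ equals $1+\sum_{k\ge3}\theta(\e_k)$, where $\theta$ is the indicator function of $(x,y)$. Also $A\Psi\,\partial_k\ln Z=A\,\partial_k\Psi-\Psi\,\partial_kA$, up to a term $A\Psi w'/w$ which vanishes as $n\to\infty$. With $\rho=\eta\psi$ and $\jmath=\eta\psi'-\eta'\psi$, the first and third terms thus contribute $\pi U/r$ and $\pi tV/r^2$ to $\sigma$, where
\begin{equation}
U=\langle\rho(x)\rho(y)\,\mathcal N\rangle,\qquad
V=\langle\{\rho(x)\jmath(y)-\jmath(x)\rho(y)\}\,\mathcal N\rangle,\qquad
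\mathcal N=1+\int_x^y\frac{dz}{\pi}\rho(z).
\label{UV}
\end{equation}

The overlap term involves all the levels, but it also reduces to a few fields. We multiply (\ref{p12}) by
\[
A=r\,w(x)w(y)\prod_{k\ge3}(x-\e_k)(y-\e_k)\;\det_{m\le n-3,\;k\ge3}\varphi_m(\e_k),
\]
which cancels the denominators, and integrate by parts in each $\e_k$. Every $\varphi_m$ in the determinant is replaced by $L\varphi_m$, where
\[
L\varphi=(x-\e)(y-\e)\varphi+t(x-\e)\varphi'-2t\varphi .
\]
This operator has an integrating factor. With $g(\e)=e^{-(\e-y)^2/2t}$,
\begin{equation}
(\e-x)\,g\,L\varphi=-t\,\{(\e-x)^2g\,\varphi\}' .
\label{exact}
\end{equation}
Integrating (\ref{exact}) over $\e<x$, and over the whole axis, shows that two functionals vanish on every $L\varphi_m$:
\begin{equation}
\ell_1\varphi=\int_0^\infty q\,\mu(q)\,\varphi(x-tq)\,dq,\qquad
\ell_2\varphi=\int_{-\infty}^{\infty}\frac{(\e-x)\,g(\e)\,\varphi(\e)}{\sqrt{2\pi t}}\,d\e,\qquad \mu(q)=e^{-rq-tq^2/2}.
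\label{ell}
\end{equation}
Moreover $L\varphi_m=(1+t/2n)\varphi_{m+2}$ plus terms of lower index. We may therefore take $w$, $(\e-x)w$ and the $L\varphi_m$ as the rows of $A(a,b,\e_3,\dots)$. Applying $\ell_1$ to $a$ and $\ell_2$ to $b$ makes this determinant block triangular, so that
\begin{equation}
\det L\varphi_m(\e_k)=\frac{(1+t/2n)^{n-2}}{d_n}\;\ell_1\ell_2A(\cdot,\cdot,\e_3,\dots),
\label{rank2}
\end{equation}
where $d_n$ is the determinant of $\ell_1,\ell_2$ on $w,(\e-x)w$. The numerator tends to $e^{t/2}$. Since $w\to1$,
\[
d_n\to\int_0^\infty\{(r^2+t)q+rtq^2\}\mu\,dq=-\int_0^\infty\{(1+rq)\mu\}'\,dq=1 .
\]

It remains to include the counting factor $\theta(\e_k)$, which does not commute with $L$. Integrating (\ref{exact}) from $x$ to $y$ gives
\[
L(\theta\varphi)-\theta L\varphi=tr\,\varphi(y)\,\delta(\e-y)=-\frac{\delta(\e-y)}{r}\int_x^y(z-x)\,g(z)\,L\varphi(z)\,dz .
\]
The correction depends on $\varphi$ only through $L\varphi$, so (\ref{rank2}) still applies. By (\ref{wick}), the overlap term contributes $-\pi P/r$ to $\sigma$, with
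\begin{equation}
P=t\,\Big\langle\eta_1\,\psi(x)\,\eta_2\,\psi_2\,\Big\{1+\int_x^y\frac{dz}\pi\,\eta(z)\Big(\psi(z)-\frac{z-x}{r}\,g(z)\,\psi(y)\Big)\Big\}\Big\rangle ,
\label{P}
\end{equation}
where $\eta_1=\ell_1\eta$, $\eta_2=e^{t/2}\ell_2\eta$ and $\psi_2=\psi(y)/r-\psi'(y)$. Collecting the three terms, we obtain our main result, valid for all $r>0$ and $t>0$:
\begin{equation}
\boxed{\ \frac{\Re e\,G}{G_0}=\sigma(r,t)=\frac\pi r\Big(U-P+\frac tr\,V\Big).\ }
\label{main}
\end{equation}
Each bracket in (\ref{UV}) and (\ref{P}) is a Pfaffian of order four or six built from (\ref{kernels}), and $\Im m\,G$ follows from (\ref{kubo}). The approximation of constant matrix elements keeps only $U$.

We now examine what this formula predicts. Denote by $U_2$, $V_2$ and $P_2$ the terms without the integral over $z$. With $s=r+tq$, the six contractions entering $P_2$ are
\begin{gather*}
\langle\eta_2\psi_2\rangle=1,\qquad\langle\eta_2\psi(x)\rangle=\sin r,\qquad\langle\psi(x)\psi_2\rangle=J'-J/r,\qquad
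t\langle\eta_1\psi(x)\rangle=\int_0^\infty\!\mu\sin tq\,dq,\\
t\langle\eta_1\psi_2\rangle=\int_0^\infty\!\mu\,\Big(\frac1r-q\Big)\sin s\,dq,\qquad
\langle\eta_1\eta_2\rangle=e^{t/2}\int_0^\infty\!\mu\,\{1-q(r+s)\}\,S'(s)\,dq .
\end{gather*}
Integrating by parts with $\mu'=-s\mu$, and setting $F=\int_r^\infty e^{(r^2-s^2)/2t}\sin s\,ds$, we find
\begin{gather}
U_2=1-S^2+DJ,\qquad V_2=2(DJ'-D'J),\nonumber\\
P_2=\frac1t\Big\{\sin^2r+\Big(\cos r-S-\frac{r\sin r}t\Big)F\Big\}
-e^{t/2}\Big(\frac Jr-J'\Big)\Big\{S+\cos r+\frac{r\sin r}{t}-\Big(1+\frac2t+\frac{r^2}{t^2}\Big)F\Big\}.
\label{two}
\end{gather}

These expressions can be checked against known limits. At fixed chemical potential $j-i$ is replaced by $r/\pi$ in (\ref{sigma}), so the interlevel conductance is $G_0M$, with $M=U_2-P_2+tV_2/r$. When $r$ and $t$ are both large, $F\simeq t(r\sin r+t\cos r)/(r^2+t^2)$ and $M\simeq1-t/(r^2+t^2)$. This is the zero mode of the weak localisation correction \cite{AAS}. For $t\to\infty$ at fixed $r$ one finds $P_2/U_2\simeq1/t$, the mean overlap surmised in Ref.~\cite{Adam}.

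At low frequency the canonical conductance is also governed by (\ref{two}). In the terms containing the $z$ integral, three anticommuting fields $\eta$ lie within a distance $r$. They give a factor $r^3$, and the integration gives another factor $r$. A derivative costs $1/r$ on $\eta$ and at most $1/\sqrt t$ on $\psi$. The three-level part of $P$ is bounded by that of $U$, since $0\le p_{ij}\le1$. Hence
\begin{equation}
\sigma=\pi M/r+O(r^3+rt)\qquad\text{for } r,t\le1 .
\label{bound}
\end{equation}
At any fixed $t>0$ the kernels are smooth. The three fields $\psi$ then give a further factor $r^3$, and the error is $O(r^4)$.

To expand (\ref{two}) in $r$, define
\[
\alpha_m=\int_0^1k^me^{t(k^2-1)/2}\,dk,\qquad\beta=\int_1^\infty e^{t(1-k^2)/2}\,dk .
\]
One has $F|_{r=0}=t\alpha_0$, $\ \alpha_0+t\alpha_2=3\alpha_2+t\alpha_4=1$, and $t\int_1^\infty k^2e^{t(1-k^2)/2}dk=1+\beta$. To order $r^2$ this gives
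\[
U_2=\frac{r^2}3(1+3\alpha_2\beta),\qquad P_2=\frac{r^2}3\{\alpha_2+\beta(\alpha_0-2\alpha_2)\},\qquad \frac{tV_2}r=\frac{2r^2}3(\beta-\alpha_2-4\alpha_2\beta),
\]
and therefore, at any nonzero flux,
\begin{equation}
\sigma=\frac{\pi r}{3}\,c(t)+O(r^3),\qquad c(t)=t\,\{\alpha_4+\beta(\alpha_2+\alpha_4)\}.
\label{lowf}
\end{equation}
For large $t$, $c\simeq1-1/t$, so the unitary value $\pi r/3$ is approached from below. For small $t$, $c\simeq\frac8{15}\sqrt{\pi t/2}$ and $\Re e\,G\propto\omega|\Phi|$. Keeping only $U_2$ gives $c\simeq\sqrt{\pi/2t}$, which is the $\omega/|\Phi|$ law of Ref.~\cite{KRBG}. That law is too large by the factor $15/(8t)$. The reason is that the current matrix element between two zero flux states also contributes to their splitting. Selecting a splitting much smaller than $\sqrt t$ selects pairs which are weakly coupled to the ac flux.

The passage from zero flux to this regime is found by letting $t\to0$ at fixed $\xi=r/\sqrt t$. Then $D\simeq r/3$ and $J\simeq\frac\pi2E$, with $E=\erf(\xi/\sqrt2)$, while $F\simeq t-t^2(\xi^2+2)/6$. The first term of $P_2$ is $O(t)$, and its second brace is $-t/3$ to leading order. Thus
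\begin{equation}
\sigma\to\frac{\pi^2}6\Big\{E-\frac{3}{\xi^2}\Big(E-\xi\frac{dE}{d\xi}\Big)\Big\}.
\label{scaling}
\end{equation}
This falls from the zero flux value $\pi^2/6$ \cite{KRBG} and vanishes as $\sqrt2\,\pi^{3/2}\xi^3/45$ at small $\xi$.

By (\ref{two}), $M$ is analytic in $\xi$ and $\sqrt t$ near the origin, and even in $\xi$. Equation (\ref{lowf}) fixes its terms up to order $\xi^2$, and (\ref{scaling}) fixes those up to order $\sqrt t$. All remaining terms are $O(\xi^4t)$. With (\ref{bound}) this gives
\begin{equation}
\sigma\simeq\frac{\sqrt2\,\pi^{3/2}}{45}\;\frac{r\,(r^2+4t^2)}{t^{3/2}},\qquad r^2\ll t\ll1 .
\label{dip}
\end{equation}
For $r\ll1$ the magnetoconductance is therefore not monotonic. The conductance has a minimum at $t=\sqrt3\,r/2$, where $\sigma\simeq0.87\,r^{3/2}$ is parametrically smaller than the unitary value. No monotonic interpolation between the two symmetry classes can reproduce this feature.

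The initial magnetoconductance takes a simple form at all frequencies. The kernels (\ref{kernels}) depend on $t$ as if $\partial_t\eta=-\eta''/4$ and $\partial_t\psi=\psi''/4$, which means $\partial_t\rho=\jmath'/4$. The products $\rho\rho$ and $\rho\jmath$ vanish at coinciding points, so derivatives of $\mathcal N$ do not contribute, and $\partial_tU=\partial_rV/4$.

At $t=0$ one has $D=-S'$ and $J'=\pi\delta-S$. The field $\psi'$ then has the same contractions as $-\eta$, apart from the contact term. That term multiplies two fields $\eta$ at the same point and drops out. Hence $\eta\psi'\to0$, $\jmath\to-\rho'$ and $V\to-2U_0'$, where $U_0=U|_{t=0}$. In (\ref{P}), $\eta_1\to\eta(x)/r^2$ and $\eta_2\to r\eta(y)$. The term in $g(z)$ is confined to $|z-y|\lesssim\sqrt t$, where $\eta_2\eta(z)=O(\sqrt t)$, and it vanishes in the limit. Thus $P/t\to U_0/r^2$. The coefficient of $t$ in $U-P+tV/r$ is then
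\[
-\frac{U_0''}2-\frac{U_0}{r^2}-\frac{2U_0'}r=-\frac{(r^2U_0)''}{2r^2}.
\]
In terms of $\sigma_0(r)=\sigma(r,0)=\pi U_0/r$, we obtain at every $r>0$
\begin{equation}
\sigma(r,t)=\sigma_0(r)-\frac{t}{2r^3}\,\frac{d^2}{dr^2}\big\{r^3\sigma_0(r)\big\}+o(t).
\label{lowfield}
\end{equation}
This relates two measurable quantities. For $r\ll1$ the relative change is $-3t/r^2$, in agreement with (\ref{scaling}). For $r\gg1$, where $\sigma_0\to1$, the change smoothed over frequency is again $-3t/r^2$, three times the weak localisation value. The low field magnetoconductance is negative in both limits, and it depends on the statistical ensemble even for $\hbar\omega\gg\Delta$.

The reactive part provides an independent test. The canonical persistent current is $I_{per}=-\frac\Delta2\partial_\Phi\overline{\delta N^2}$, where $\overline{\delta N^2}$ is the variance of the number of levels below a fixed energy \cite{AGI}. In our notation $\partial_t\overline{\delta N^2}=-\pi^{-2}\int_0^\infty r\,\partial_tU_2\,dr$. Using $\partial_tU_2=V_2'/4$, this known result becomes
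\begin{equation}
\frac{\partial I_{per}}{\partial\Phi}=\frac{4G_0\Delta}{\pi\hbar}\,(K+2tK'),\qquad
K(t)=\int_0^\infty D'J\,dr=\int_0^1\!dk\int_1^\infty\!dk'\,\frac{k^2e^{t(k^2-k'^2)/2}}{k'^2-k^2},
\label{static}
\end{equation}
which completes (\ref{kubo}). Since $K(0)=1/2$ and $K'=-\alpha_2\beta/2$, the static susceptibility has a cusp in $|\Phi|$:
\[
4(K+2tK')\simeq2-\tfrac43\sqrt{2\pi t}.
\]
On the other hand, (\ref{scaling}) gives $\frac2\pi\int_0^\infty(\sigma-\pi^2/6)\,dr=-\frac43\sqrt{2\pi t}$. The cusp is thus exactly the absorption lost at frequencies $r\sim\sqrt t$. Constant matrix elements account for only a quarter of it. For $r\gg\sqrt t$ the two contributions cancel in (\ref{kubo}). Near zero flux, the condition $\hbar\omega<\Delta$ is therefore not sufficient to identify the flux dependence of $\Im m\,G$ with that of the persistent current.

A resonator also couples to the rings through its electric field \cite{RRBM,Deblock}. The screened potential is even under time reversal, and we represent it by a Gaussian real symmetric matrix independent of $H$. Its mean squared element between two different eigenstates is proportional to $1+|u_i^Tu_j|^2$. The electric absorption, normalised to its classical value, is then
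\begin{equation}
\sigma_e=\frac\pi r\,(U+P).
\label{electric}
\end{equation}
This extends the absorption calculated in Ref.~\cite{BM} to the whole crossover. As $r\to0$, $\sigma_e\simeq\frac{\pi r}3\{1+\alpha_2+\beta(\alpha_0+\alpha_2)\}$, which decreases monotonically with flux. For $t\ll r^2\ll1$ its relative change is $+t/r^2$, against $-3t/r^2$ for $\sigma$. The two couplings give the same normalised absorption in each pure symmetry class, but the shape of the signal in between distinguishes them.

For the samples of Ref.~\cite{RRBM}, $r\simeq1.5$ and $t\simeq450\,(\Phi/\Phi_0)^2$, so the crossover occurs near $0.05\,\Phi_0$. Those data were taken at $T\gtrsim1.5\Delta$, and we do not attempt to fit them. Equations (\ref{Bij}) and (\ref{p12}) apply at any temperature, but we have carried out the canonical spectral average only at $T=0$. Interactions are not included, and we do not claim to explain the observed diamagnetic sign. Testing (\ref{dip}) and (\ref{lowfield}) requires a temperature and a level width well below both $\hbar\omega$ and $\Delta$.

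In conclusion, the zero temperature conductance of isolated rings is given exactly, within random matrix theory, by (\ref{kubo}), (\ref{main}) and (\ref{static}) throughout the orthogonal-unitary crossover. The correlations between matrix elements and levels reverse the flux dependence of the low frequency conductance and produce a deep minimum at a flux proportional to $\sqrt\omega$. This minimum, and the relation between the low field magnetoconductance and the zero field spectrum, could be sought with a multimode resonator.

\end{document}
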